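\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bflim}{\mathbf{lim}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\td}{\tilde{d}}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\title{A short proof of Zykin's Brauer--Siegel theorems over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Zykin's Brauer--Siegel type results for families of zeta functions over a finite field: the limit formula to the right of the critical line and the upper bound for the leading Taylor coefficient at the central point. We bound this coefficient by the values at distances $x$ and $x^2$ from the central point, in such a way that the order of vanishing cancels. No rank estimate, equidistribution theorem or diagonal argument is needed. The bound is obtained under a weaker hypothesis and at every point of the critical line. We also recover the results on the multiplicities and the distribution of zeroes.
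\end{abstract}

\maketitle

\section{Introduction}

How does the class number of a curve over $\bbF_q$ grow with the genus? Tsfasman and Vl\u adu\c t \cite{TV} answered this question in terms of the limit zeta function of a family of curves. Zykin \cite{Z} extended their theory to a class of functions containing both the zeta functions of smooth projective varieties and the $L$-functions of elliptic curves over function fields. Apart from the basic inequalities, which we shall not need, his results on a family $\{\zeta_k\}$ of degrees $\td_k\to\infty$ are as follows (the numbering is that of the 2013 arXiv version).
\begin{enumerate}
\item To the right of the critical line, $\td_k^{-1}\log\zeta_k$ tends to the logarithm of the limit zeta function $\zeta_{\bflim}$ \cite[theorem 5.6]{Z}.
\item If $c_k$ is the leading Taylor coefficient of $\zeta_k$ at the central point $s_0$, then $\td_k^{-1}\log|c_k|$ is asymptotically at most $\log\zeta_{\bflim}(s_0)$ \cite[theorem 5.10]{Z}.
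\item The zeroes of $L$-functions have a continuous limit density, and the order of vanishing $r_k$ of $\zeta_k$ at $s_0$ is $o(\td_k)$ \cite[theorem 6.1, corollary 6.2]{Z}.
\end{enumerate}
Together, (1) and (2) give his theorem on elliptic curves \cite[theorem 5.28]{Z}, which is the upper bound in the conjectures of Kunyavskii--Tsfasman \cite{KT} and Hindry--Pacheco \cite{HP}, as formulated in \cite{Z}.

The difficulty lies in (2). Comparing $c_k$ with $\zeta_k(s_0+x)$ costs a factor $x^{-r_k}$. To control it, Zykin first finds the limit distribution of zeroes from an explicit formula and deduces that $r_k=o(\td_k)$. He then constructs, by a diagonal argument based on the uniformity in (1), shifts $x_k\to0$ with $r_k\log x_k=o(\td_k)$, and estimates the remaining term by Stark's formula. The use of a rank estimate with slowly decreasing shifts already appears in \cite{KT}, and the number field analogue in \cite{Z1} is proved in the same way. For abelian varieties over a fixed function field, Hindry and Pacheco \cite[theorem 7.5]{HP} obtain a quantitative upper bound by complex analysis. Griffon \cite{G} gives an elementary one for a family whose $L$-functions are known explicitly.

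Our observation is that $r_k$ can be eliminated. Up to a harmless exponential factor, $H(x)=x^{-r}|\zeta(s_0+x)|$ increases with $x$, starting from $H(0)=|c|$. Hence $H(0)H(x^2)\leq H(x)^2$. Both sides contain $x^{-2r}$, and what is left is
$$|c|\leq e^{2C\td x}\,\frac{|\zeta(s_0+x)|^2}{|\zeta(s_0+x^2)|},$$
with $C$ depending only on $q$. So (2) follows from (1), applied at two fixed points. The estimate $r_k=o(\td_k)$ becomes a by-product.

The horizontal monotonicity of a completed $L$-function under the Riemann hypothesis is classical, see \cite{SD}, \cite{MSZ}. In the present setting it is, in differential form, the last step of Zykin's proof of (2); we check it directly on linear factors. The new ingredient, which we have not met elsewhere, is the cancellation of $r$ between $x$ and $x^2$. We prove all of (1)--(3) from the definitions, using no result of \cite{Z}. For (1) and for the limit density we claim no new idea: the arguments are dominated convergence and Weyl's criterion, as in \cite{Z}, applied directly to the product over the roots.

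The paper is organized as follows. Section \ref{sectzeta} fixes the notation. Statements (1) and (2) are proved in section \ref{sectBS} and then specialized to curves and to elliptic curves. Statement (3) is proved in section \ref{sectzero}. Section \ref{sectquestions} recalls what remains open.

\section{Zeta functions and their families}
\label{sectzeta}

\subsection{Definitions}
We fix $q$ and restate the definitions of \cite{Z} in terms of roots.

\begin{definition}
An $L$-function of weight $i$ and degree $d_i\geq0$ is a product
$$L_i(s)=\prod_{j=1}^{d_i}\left(1-\alpha_{ij}q^{i/2-s}\right),\qquad |\alpha_{ij}|=1,$$
where the multiset $\{\alpha_{ij}\}_j$ is stable under complex conjugation. A zeta function is a product $\zeta=\prod_{i=0}^{w}L_i^{\epsilon_i}$ with $\epsilon_i=\pm1$. Its total degree is $\td=\sum_i d_i$.
\end{definition}

Logarithms of these products are taken factor by factor, using the principal value $\Log$, with imaginary part in $(-\pi,\pi]$. For $\Re s>i/2$ the series for $\Log(1-z)$ gives
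\begin{equation}
\label{coef}
\log L_i(s)=\sum_{f=1}^{\infty}\frac{\Lambda_f(L_i)}{f}\,q^{-fs},\qquad
\Lambda_f(L_i)=-q^{if/2}\sum_{j}\alpha_{ij}^f,\qquad
|\Lambda_f(L_i)|\leq d_i\,q^{if/2}.
\end{equation}
We put $\Lambda_f(\zeta)=\sum_i\epsilon_i\Lambda_f(L_i)$. These numbers are real.

\begin{definition}
A family is a sequence of zeta functions $\zeta_k=\prod_{i=0}^{w}L_{ik}^{\epsilon_i}$, with $w$ and the $\epsilon_i$ fixed, whose total degrees $\td_k=\sum_i d_{ik}$ tend to infinity. It is asymptotically exact if all the limits
$$\delta_i=\lim_{k\to\infty}\frac{d_{ik}}{\td_k},\qquad \lambda_f=\lim_{k\to\infty}\frac{\Lambda_f(\zeta_k)}{\td_k}$$
exist. In this case $w_{\bfe}$ denotes the largest $i$ with $\delta_i>0$, and the essential part $\zeta_{\bfe,k}$ and the limit zeta function $\zeta_{\bflim}$ are given by
$$\zeta_{\bfe,k}=\prod_{\delta_i>0}L_{ik}^{\epsilon_i},\qquad \log\zeta_{\bflim}(s)=\sum_{f=1}^{\infty}\frac{\lambda_f}{f}\,q^{-fs}.$$
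The family is asymptotically very exact if, in addition, $\sum_f|\lambda_f|q^{-fw_{\bfe}/2}<\infty$.
\end{definition}

The critical line is $\Re s=w_{\bfe}/2$. A family of $L$-functions of weight $w$ is the special case $\zeta_k=L_{wk}$. We then write $L_k$, $d_k$ and $L_{\bflim}$.

\subsection{Examples}
By the theorems of Grothendieck and Deligne \cite{D}, the zeta function of a smooth projective variety over $\bbF_q$ is a zeta function in the above sense, with $\epsilon_i=(-1)^{i+1}$. Likewise, the $L$-function of a non-constant elliptic curve over a function field of genus $g$ with constant field $\bbF_q$ is an $L$-function of weight $2$ and degree $n+4g-4$, where $n$ is the degree of the conductor. These facts are used only in the examples.

\section{Brauer--Siegel type results}
\label{sectBS}

\subsection{The limit formula}

\begin{theorem}[Zykin's generalized Brauer--Siegel theorem]
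\label{BS}
Let $\{\zeta_k\}$ be asymptotically exact and let $\eta>0$. Then
$$\frac{\log\zeta_{\bfe,k}(s)}{\td_k}\longrightarrow\log\zeta_{\bflim}(s)$$
uniformly in the half-plane $\Re s\geq w_{\bfe}/2+\eta$. The same holds for $\zeta_k$ in place of $\zeta_{\bfe,k}$, uniformly in the part of this half-plane where $\Re s$ is at distance at least $\eta$ from $\frac12\bbZ$.
\end{theorem}

\begin{proof}
By (\ref{coef}), the numbers $\Lambda_f(\zeta_{\bfe,k})/\td_k$ have absolute value at most $q^{fw_{\bfe}/2}$. For fixed $f$ they tend to $\lambda_f$, as only $o(\td_k)$ linear factors have been omitted. So the difference of the two Dirichlet series is bounded in the half-plane by
$$\sum_{f=1}^{\infty}\left|\frac{\Lambda_f(\zeta_{\bfe,k})}{\td_k}-\lambda_f\right|q^{-f(w_{\bfe}/2+\eta)}.$$
This sum tends to $0$, since its $f$-th term does and is at most $2q^{-f\eta}$. In the second domain each linear factor has absolute value between $1-q^{-\eta}$ and $1+q^{w/2}$. Its logarithm is therefore bounded, and the omitted factors contribute $o(\td_k)$ uniformly.
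\end{proof}

\begin{remark}
The second assertion needs a convention on logarithms, which is left implicit in \cite{Z}: a continuous branch of $\log(1-q^{1-s})$ is unbounded on vertical lines with $\Re s<1$. Below we use only real parts and pointwise convergence.
\end{remark}

\subsection{The bound at the central point}
We begin with a single zeta function. Put $C=(\log q)/(1-q^{-1/4})$, so that $C\geq\log q$.

\begin{lemma}
\label{mono}
Let $\zeta$ be a zeta function of total degree $\td$, let $\epsilon_m=1$ and let $\Re s_0=m/2$. Write $\zeta(s)=c(s-s_0)^r+\cdots$ with $c\neq0$. Then
$$H(x)=e^{C\td x}\,x^{-r}\,|\zeta(s_0+x)|$$
is positive and non-decreasing for $0<x\leq\frac14$. For these $x$ we have
\begin{equation}
\label{key}
|c|\leq e^{2C\td x}\,\frac{|\zeta(s_0+x)|^2}{|\zeta(s_0+x^2)|}.
\end{equation}
\end{lemma}

\begin{proof}
A linear factor of $L_i(s_0+x)$ has the form $1-\beta q^{-x}$ with $|\beta|=q^{(i-m)/2}$, and $r$ is the number of factors with $\beta=1$. Thus $H$ is a product of $\td$ positive functions of the following three kinds.
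\begin{itemize}
\item For $i=m$ and $\beta=1$, the function $e^{(C-\log q)x}\,(q^x-1)/x$. It increases, since its Taylor coefficients are positive.
\item For $i=m$ and $\beta\neq1$, the function $e^{(C-\log q)x}\,|q^x-\beta|$. It increases, since $\Re\beta\leq1\leq q^x$.
\item For $i\neq m$, the function $e^{Cx}|1-\beta q^{-x}|^{\pm1}$. Here $|q^x/\beta|$ is at most $q^{-1/4}$ or at least $q^{1/2}$. So the logarithmic derivative $(\log q)/(q^x/\beta-1)$ of $1-\beta q^{-x}$ has absolute value at most $C$, and the function is non-decreasing.
\end{itemize}
Hence $H$ is non-decreasing, and $H(x)\to|c|$ as $x\to0$. Multiplying the inequalities $|c|\leq H(x)$ and $H(x^2)\leq H(x)$, we get
$$|c|\,e^{C\td x^2}x^{-2r}|\zeta(s_0+x^2)|\leq e^{2C\td x}x^{-2r}|\zeta(s_0+x)|^2,$$
which implies (\ref{key}).
\end{proof}

\begin{theorem}
\label{central}
Let $\{\zeta_k\}$ be asymptotically exact with $\epsilon_{w_{\bfe}}=1$, let $\Re s_0=w_{\bfe}/2$, and let $c_k$ be the first non-zero Taylor coefficient of $\zeta_k$ at $s_0$. If $F(x)=\log|\zeta_{\bflim}(s_0+x)|$ has a finite limit $\ell$ as $x\to0^+$, then
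$$\limsup_{k\to\infty}\frac{\log|c_k|}{\td_k}\leq\ell.$$
In particular, if the family is asymptotically very exact and $s_0=w_{\bfe}/2$, then
$$\limsup_{k\to\infty}\frac{\log|c_k|}{\td_k}\leq\log\zeta_{\bflim}\left(\frac{w_{\bfe}}{2}\right).$$
\end{theorem}

\begin{proof}
For fixed $x\in(0,\frac14]$, inequality (\ref{key}) and theorem \ref{BS} give
$$\limsup_{k\to\infty}\frac{\log|c_k|}{\td_k}\leq 2Cx+2F(x)-F(x^2).$$
As $x\to0$, the right hand side tends to $2\ell-\ell=\ell$. For a very exact family the series $\log\zeta_{\bflim}(s)$ converges uniformly for $\Re s\geq w_{\bfe}/2$, so $\ell$ exists and equals $\Re\log\zeta_{\bflim}(s_0)$.
\end{proof}

If $\epsilon_{w_{\bfe}}=-1$, the theorem applied to $1/\zeta_k$ gives the opposite inequality for the lower limit.

\begin{remark}
\label{sharp}
In \cite{Z} the bound is written with $\lim$. This has to be read as $\limsup$, as in \cite{Z1}. Indeed, let
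$$L_k(s)=(1+z^k)(1-2z\cos\theta_k+z^2),\qquad z=q^{w/2-s},$$
with $\theta_k=1$ for even $k$ and $\theta_k=e^{-k}$ for odd $k$. All the $\lambda_f$ vanish, so the family is very exact and $\ell=0$. At $s_0=w/2$ we have $c_k=8\sin^2(\theta_k/2)$. Thus $d_k^{-1}\log c_k$ tends to $0$ along even $k$ and to $-2$ along odd $k$. This also shows that the bound is sharp.

The finiteness of $\ell$ cannot be dropped. For $L_k(s)=(1-q^{-s})^k$ and $s_0=0$ we have $F(x)\to-\infty$, whereas $k^{-1}\log c_k=\log\log q$.
\end{remark}

\subsection{Examples}

\begin{example}[Curves over finite fields]
Let $X_k$ be curves of genera $g_k\to\infty$ having $(\phi_m+o(1))g_k$ closed points of degree $m$, for each $m$. Then $\td_k=2g_k+2$, the essential part is the numerator $L_{1k}$, and $2\lambda_f=\sum_{m\mid f}m\phi_m$. The class number is $h_k=q^{g_k}L_{1k}(1)$. So theorem \ref{BS} at $s=1$ gives the formula of \cite{TV}:
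$$\lim_{k\to\infty}\frac{\log h_k}{g_k}=\log q-\sum_{m=1}^{\infty}\phi_m\log(1-q^{-m}).$$
\end{example}

\begin{example}[Elliptic curves over function fields]
\label{ell}
Let $E_k/K_k$ be non-constant elliptic curves whose $L$-functions $L_k$ form an asymptotically very exact family, and let $c_k$ be the leading coefficient at $s=1$. Theorems \ref{BS} and \ref{central} with $w=2$ give
$$\lim_{k\to\infty}\frac{\log L_k(s)}{d_k}=\log L_{\bflim}(s)\quad(\Re s>1),\qquad
\limsup_{k\to\infty}\frac{\log|c_k|}{d_k}\leq\log L_{\bflim}(1).$$
This is \cite[theorem 5.28]{Z}. (The second denominator is printed there as the genus. We read it as the degree, in accordance with theorem 5.10 and conjecture 5.27 of that paper.)

If $K_k=K$ is fixed and $d_k\to\infty$, the Euler product bounds each $\Lambda_f(L_k)$ independently of $k$. Then all the $\lambda_f$ vanish, and $\limsup d_k^{-1}\log|c_k|\leq0$.
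\end{example}

\section{Distribution of zeroes}
\label{sectzero}

\subsection{Main results}
The two statements below were inputs to the original proof of the bound at the central point. The first one now follows from lemma \ref{mono}, independently of the second.

\begin{corollary}
\label{rank}
Under the hypotheses of theorem \ref{central}, the order of vanishing $r_k$ of $\zeta_k$ at $s_0$ is $o(\td_k)$.
\end{corollary}

\begin{proof}
For $0<x\leq\frac14$, the inequality $H(x^2)\leq H(x)$ gives
$$0\leq r_k\leq r_k\log\frac1x\leq C\td_kx+\log|\zeta_k(s_0+x)|-\log|\zeta_k(s_0+x^2)|.$$
By theorem \ref{BS}, $\limsup r_k/\td_k\leq Cx+F(x)-F(x^2)$, which tends to $0$ with $x$.
\end{proof}

\begin{theorem}[Zykin]
\label{zeroes}
Let $\{L_k\}$ be an asymptotically very exact family of $L$-functions of weight $w$. Write the roots of $L_k$, as a polynomial in $q^{-s}$, in the form $q^{-w/2}e^{\mathrm{i}\theta_{jk}}$ with $\theta_{jk}\in(-\pi,\pi]$. Then the series
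$$M(\theta)=1-2\sum_{f=1}^{\infty}\lambda_fq^{-wf/2}\cos f\theta$$
converges absolutely and uniformly to a non-negative continuous function, and for every continuous function $h$ on $[-\pi,\pi]$
$$\lim_{k\to\infty}\frac1{d_k}\sum_{j=1}^{d_k}h(\theta_{jk})=\frac1{2\pi}\int_{-\pi}^{\pi}h(\theta)M(\theta)\,d\theta.$$
\end{theorem}

\begin{proof}
The convergence of the series is the definition of a very exact family. For $h=1$ both sides equal $1$. For $h=e^{\pm\mathrm{i}f\theta}$ with $f\geq1$, both equal $-\lambda_fq^{-wf/2}$ by (\ref{coef}). By uniform approximation the formula holds for all continuous periodic $h$, and taking $h\geq0$ shows that $M\geq0$. Finally, any real continuous $h$ on $[-\pi,\pi]$ lies between two continuous periodic functions whose difference has arbitrarily small integral. As $M$ is bounded, the formula holds for $h$ too.
\end{proof}

\subsection{Examples}
In the very exact families of example \ref{ell}, the analytic rank is $o(d_k)$ by corollary \ref{rank}. Over a fixed function field we have $M=1$, so the zeroes become uniformly distributed. Both consequences are in \cite{Z}. Quantitative forms were proved earlier by Brumer \cite{B} for the rank over a fixed field, and by Michel \cite{M} for the zeroes over $\bbF_q(t)$.

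\section{Open questions}
\label{sectquestions}

Like the original argument, ours gives no lower bound for $|c_k|$. The following question from \cite{Z} is thus left open.

\begin{question}
For which families of geometric origin does $\td_k^{-1}\log|c_k|$ tend to $\log\zeta_{\bflim}(w_{\bfe}/2)$?
\end{question}

By remark \ref{sharp}, a single pair of zeroes close to the central point can destroy the equality without changing any $\lambda_f$. An answer must therefore use more than the axioms of section \ref{sectzeta}.

\end{document}
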